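\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Griff}{\mathrm{Griff}}
\newcommand{\spe}{\mathrm{sp}}

\begin{document}

\title[Algebraically trivial cycles and coniveau]{Algebraically trivial cycles, coniveau and Hilbert schemes of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Jannsen predicts that an algebraically trivial cycle in the $s$-th step of the Bloch--Beilinson filtration comes, by a correspondence, from a $0$-cycle in the $s$-th step. We disprove it for codimension $p$ cycles on $d$-folds whenever $d>p>s\geq 2$. We also show that it fails for $1$-cycles on very general Jacobians of genus $\geq 4$, and on the Hilbert schemes of very general $K3$ surfaces of any degree. In all these cases the algebraically trivial cycles have uncountable image in the higher Griffiths group. The cycles on Hilbert schemes come from pairs of isogenous elliptic curves on the surface, and are detected by degeneration to a Kummer surface.
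\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $X$ be a smooth projective complex variety. All Chow groups and cohomology groups in this paper have rational coefficients. Bloch and Beilinson conjectured that the groups $\CH^p(X)$ carry a descending filtration $F$ with the following properties (\cite{Be}, \cite{Ja1}).
\begin{itemize}
\item[(F1)] $F^0$ is the whole group, and $F^1$ is the homologically trivial part.
\item[(F2)] $F$ is preserved by correspondences, and $F^i\cdot F^j\subset F^{i+j}$.
\item[(F3)] A correspondence which annihilates $H^{2p-s}(X)$ maps $F^s\CH^p(X)$ into $F^{s+1}$.
\item[(F4)] $F^s\CH^p(X)=0$ for $s\gg 0$.
\end{itemize}
A basic question is where algebraic equivalence sits in this picture. By definition, the algebraically trivial cycles are the images of $0$-cycles in $F^1$. One is thus led, with S.~Saito (\cite{Sa1}, \cite{Sa2}), to the subgroups
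\[
Z_0F^s\CH^p(X)=\sum_{Y,\,\Gamma}\Gamma_*F^s\CH_0(Y),
\]
where $Y$ is smooth projective and $\Gamma\in\CH^p(Y\times X)$, and to the \textit{higher Griffiths groups}
\[
\Griff^{p,s}(X)=F^s\CH^p(X)\big/\big(Z_0F^s\CH^p(X)+F^{s+1}\CH^p(X)\big).
\]
Jannsen \cite{Ja2} proposed the following answer. We refer to Voisin \cite{Vo} for a discussion, and for its relation with Nori's conjecture on codimension $2$ cycles \cite{No}.

\begin{conjecture}\label{conj}
Every algebraically trivial cycle in $F^s\CH^p(X)$ vanishes in $\Griff^{p,s}(X)$.
\end{conjecture}

Informally, the algebraically trivial part of $\mathrm{Gr}^s_F\CH^p(X)$ should be governed by the part of $H^{2p-s}(X)$ of coniveau $p-s$, whose Hodge level is at most $s$. This would be a useful tool. For instance, Ikeda \cite{Ik} proved that certain Beauville components of a curve in its Jacobian are nonzero in higher Griffiths groups, and the conjecture would turn such a statement into nontriviality modulo algebraic equivalence. Voisin \cite{Vo} reached this conclusion for plane curves by constructing a different invariant.

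Our purpose is to show that Conjecture \ref{conj} is false. The results do not depend on the existence of $F$. We call a filtration \textit{admissible} if it satisfies (F1)--(F3), and either satisfies (F4) or is contained in the Leray filtration $L$ recalled in \S\ref{ssec: Leray}. Thus any Bloch--Beilinson filtration is admissible, and so is $L$, which exists unconditionally. We say that the conjecture \textit{fails strongly} for $(X,p,s)$ if, for every admissible filtration, the algebraically trivial cycles in $F^s\CH^p(X)$ have uncountable image in $\Griff^{p,s}(X)$.

\begin{theorem}\label{thm: abelian}
Conjecture \ref{conj} fails strongly in the following cases.
\begin{enumerate}
\item $d>p>s\geq 2$ and $X=E_1\times\cdots\times E_{s+2}\times\proj^{d-s-2}$, where the $E_i$ are elliptic curves with algebraically independent $j$-invariants.
\item $X$ is the Jacobian of a very general curve of genus $g\geq 4$, $p=g-1$ and $2\leq s\leq g-2$.
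\end{enumerate}
\end{theorem}

The conjecture is a tautology when $s\leq 1$ or $p=\dim X$. Hence (1) covers all remaining cases with $s<p$. We make no claim about the case $s=p$, which is the one related to Nori's conjecture. Nothing here conflicts with the Bloch--Beilinson conjecture itself.

The cycles in Theorem \ref{thm: abelian} are moved by translations. One might therefore hope to save the conjecture for varieties without odd cohomology. Our second theorem rules this out.

\begin{theorem}\label{thm: K3}
Let $S$ be a very general polarized $K3$ surface of any given degree. Then Conjecture \ref{conj} fails strongly for $1$-cycles and $s=2$, both on $S\times S$ and on the Hilbert scheme $S^{[n]}$ for every $n\geq 2$.
\end{theorem}

This has a consequence in which no filtration appears.

\begin{corollary}\label{cor: Albanese}
For $S$ as above, there is an algebraically trivial $1$-cycle on $S^{[2]}$, with zero Abel--Jacobi invariant, which is not a linear combination of cycles $\Gamma_*z$ with $z$ in the Albanese kernel of a smooth projective variety.
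\end{corollary}

The closest earlier work concerns exterior products of cycles. Nonvanishing theorems for such products were proved by Schoen \cite{Sc}, Rosenschon--M.~Saito \cite{RS} and Kerr \cite{Ke}. Our Proposition \ref{prop: product} is a statement of the same kind, and Theorem \ref{thm: abelian} follows from it quickly. The point is that the product of a $0$-cycle of degree zero with a cycle of Ceresa type is algebraically trivial, while the Hodge structure which detects it has too large a level. The cycles of Theorem \ref{thm: K3} are not constructed as products, and need an additional argument.

The idea of that argument is as follows. A $K3$ surface is covered by one-parameter families of curves of genus one. Pairs of isogenous members of two such families again form a one-parameter family, and the graphs of the isogenies are algebraically equivalent $1$-cycles on $S\times S$. We specialize $S$ to the Kummer surface of $E_1\times E_2$ in such a way that one family becomes isotrivial. The differences of our $1$-cycles then become exterior products, with one factor a curve of genus $3$ in a product of three elliptic curves. The invariant of this curve is computed by a further degeneration.

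In \S\ref{sec: prelim} we set up the invariants. In \S\ref{sec: genus 3} we study the curves of genus $3$. Theorem \ref{thm: abelian} is proved in \S\ref{sec: abelian}, and Theorem \ref{thm: K3} and its corollary in \S\ref{sec: K3}.

\section{Preliminaries}\label{sec: prelim}

In this section we recall the cohomological invariants of the spread of a cycle, and explain how they obstruct Conjecture \ref{conj}.

\subsection{The Leray filtration}\label{ssec: Leray}

The following construction is standard (cf.~\cite{Le}, \cite{GG}). A \textit{model} of $X$ is a smooth projective morphism $\mathcal{X}\to U$, where $U$ is a smooth connected $\Qb$-variety with an embedding $\Qb(U)\subset\C$, whose base change to $\C$ is $X$. The group $\CH^p(X)$ is the direct limit of the groups $\CH^p(\mathcal{X})$, so it maps to $\varinjlim H^{2p}(\mathcal{X}(\C))$. We let $L^s\CH^p(X)$ be the inverse image of the $s$-th step of the Leray filtration.

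We regard $H^i(X)$ as a variation of Hodge structure on $U(\C)$. For a local system $V$ on some model we put
\[
\HH^s(V)=\varinjlim H^s(U(\C),V).
\]
The Leray spectral sequences degenerate by \cite{De1}, so we obtain maps
\[
\delta_s\colon L^s\CH^p(X)\to\HH^s(H^{2p-s}(X))
\]
with kernel $L^{s+1}\CH^p(X)$. They commute with correspondences and, up to sign, with products. In particular $L$ satisfies (F1)--(F3).

We say that a class in $H^s(U(\C),V)$ is \textit{generically zero} if it vanishes on a dense Zariski open subset of $U$.

\begin{lemma}\label{lem: generic}
Let $g\colon U'\to U$ be a morphism of smooth connected $\Qb$-varieties and $c\in H^s(U(\C),V)$. If $c$ is generically zero, so is $g^*c$. The converse holds if $g$ is dominant.
\end{lemma}

\begin{proof}
Using the graph of $g$, we may assume for the first assertion that $g$ is a closed embedding. Near the generic point of $U'$ it is a composition of embeddings of smooth divisors, so we may assume that $U'$ is a divisor. After shrinking $U$ around the generic point of $U'$, the class $c$ vanishes on $U-U'$. Then $c=g_*c'$ by the Gysin sequence, and $g^*c=c_1(N_{U'/U})\cup c'$ is generically zero.

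For the converse, choose a subvariety of the open set where $g^*c$ vanishes which is finite \'etale over a dense open subset of $U$, and take the trace.
\end{proof}

Thus $c$ vanishes in $\HH^s(V)$ if and only if it is generically zero. For $s=1$ this means $c=0$, because the fundamental group of a dense open subset surjects onto that of $U(\C)$.

\begin{lemma}\label{lem: specialization}
Let $R\supset\Qb$ be a discrete valuation ring whose fraction field and residue field are embedded in $\C$ over $\Qb$. For a smooth projective $R$-scheme, specialization of cycles preserves the filtration $L$.
\end{lemma}

\begin{proof}
By local uniformization, the scheme and the closure of a given cycle $Z$ are defined over a smooth $\Qb$-subalgebra of $R$. Let $U$ be its spectrum. By the decomposition of the derived direct image \cite{De1}, the class of the cycle has components $c_j\in H^j(U(\C),H^{2p-j})$. We have $Z\in L^s$ if and only if $c_j$ is generically zero for all $j<s$. Now apply Lemma \ref{lem: generic} to the smooth locus of the center of $R$ on $U$.
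\end{proof}

\subsection{Variations of large level}\label{ssec: level}

The \textit{level} of a Hodge structure is the maximum of $|a-b|$ over its Hodge types $(a,b)$. We say that a variation is \textit{strongly irreducible} if its complexification is an irreducible local system on every model. All our variations are polarizable, hence semisimple as local systems \cite{De2}.

\begin{lemma}\label{lem: level}
Let $V$ be strongly irreducible of level $>s$, and let $H$ be a variation of level $\leq s$. Every morphism of local systems between $V$ and $H$ is zero, and $H\otimes V$ has no nonzero flat section.
\end{lemma}

\begin{proof}
By self-duality it suffices to consider morphisms $V_{\C}\to H_{\C}$. Their Hodge components are flat by the theorem of the fixed part \cite{De2}. A nonzero component would be injective and would shift all Hodge types by the same amount. This contradicts the assumption on the levels.
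\end{proof}

For the rest of this section we fix the following data.
\begin{itemize}
\item[($\ast$)] A strongly irreducible subvariation $V\subset H^{2p-s}(X)$ of level $>s$, and a self-correspondence $\pi$ of $X$ which acts on $H^*(X)$ as a projector onto $V$, preserving degrees.
\end{itemize}

\begin{proposition}\label{prop: obstruction}
Let $F$ be admissible and $Z\in L^s\CH^p(X)$. If $\pi_*\delta_s(Z)\neq 0$, then $Z\notin Z_0F^s\CH^p(X)+F^{s+1}\CH^p(X)$.
\end{proposition}

\begin{proof}
Suppose that $Z$ belongs to this subgroup. If $Y$ has dimension $e$, then $H^{2e-s}(Y)$ has level $\leq s$. By Lemma \ref{lem: level} it is annihilated by $\pi\circ\Gamma$ for every $\Gamma\in\CH^p(Y\times X)$. Hence $\pi_*Z\in F^{s+1}$ by (F3).

If $F\subset L$, this gives $\pi_*\delta_s(Z)=0$. Assume instead (F4). Since $\pi$ annihilates $H^{2p-j}(X)$ for $j>s$, repeated use of (F3) gives $\pi_*^NZ=0$ for large $N$. Then again $\pi_*\delta_s(Z)=\delta_s(\pi_*^NZ)=0$.
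\end{proof}

\subsection{Exterior products}\label{ssec: product}

Let $s\geq 2$. Let $W\in\CH^q(X')$ be a homologically trivial cycle on a smooth projective variety $X'$, and put $H'=H^{2q-1}(X')$. Let $T=A_1\times\cdots\times A_{s-1}$ be a product of abelian varieties. For a point $a$ of an abelian variety we write $(a)=[a]-[0]$. Given a correspondence $\Theta$ from $X'\times T$ to $X$ of the appropriate degree, we set
\[
Z_a=\Theta_*\big(W\times(a_1)\times\cdots\times(a_{s-1})\big)\in\CH^p(X),\qquad a=(a_i)_i\in T.
\]
These cycles are algebraically trivial. They lie in $F^s$ for every filtration satisfying (F1) and (F2).

Let $Q$ be a strongly irreducible quotient variation of $\bigotimes_iH^1(A_i)$ with $Q^{s-1,0}\neq 0$. The correspondence $\pi\circ\Theta$ induces a map $\theta\colon H'\otimes\bigotimes_iH_1(A_i)\to V$, and hence a map
\[
\theta^{\sharp}\colon H'\to\Big(\bigotimes_iH^1(A_i)\Big)\otimes V\to Q\otimes V.
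\]

\begin{proposition}\label{prop: product}
If $\theta^{\sharp}\delta_1(W)\neq 0$, there is an uncountable set of points $a\in T$ for which the classes $\pi_*\delta_s(Z_a)$ are pairwise distinct. In particular, Conjecture \ref{conj} fails strongly for $(X,p,s)$.
\end{proposition}

\begin{proof}
We take a model of all the data over a base $B$. Let $\mathcal{T}\to B$ be the model of $T$, and let $w\in H^1(B,H')$ represent $\delta_1(W)$. The tautological cycle $(a_i)$ has a class $u_i\in H^1(\mathcal{T},H_1(A_i))$. Its restriction to a fiber $T$ is, up to sign, the identity element of $H^1(A_i)\otimes H_1(A_i)$. If $a$ is generic over $\Qb(B)$, then $\pi_*\delta_s(Z_a)$ is represented, up to sign, by
\[
c=\theta(w\cup u_1\cup\cdots\cup u_{s-1})\in H^s(\mathcal{T},V).
\]
This class lies in the first step of the Leray filtration for $\mathcal{T}\to B$. Its leading term $c_1\in H^1(B,H^{s-1}(T)\otimes V)$ projects to $\pm\theta^{\sharp}(w)\neq 0$.

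We claim that any class with leading term $c_1$ is not generically zero. Let $\mathcal{T}^{\circ}\subset\mathcal{T}$ be a dense open subset. After shrinking $B$, it has a compactification by a relative normal crossing divisor. Let $T^{\circ}$ be its fiber, and let $I$ be the image of $H^{s-1}(T)\to H^{s-1}(T^{\circ})$. The kernel of this map has no part of type $(s-1,0)$, so it maps to zero in $Q$. Hence $Q$ is a quotient of $I$, and $c_1$ has nonzero image in $H^1(B,I\otimes V)$.

The weight graded pieces of $H^{s-1}(T^{\circ})/I$ are variations of level $\leq s-2$ (\cite{De2}). By Lemma \ref{lem: level}, the tensor product of this quotient with $V$ has no flat section. Therefore
\[
H^1(B,I\otimes V)\to H^1(B,H^{s-1}(T^{\circ})\otimes V)
\]
is injective. The target is the term $E_2^{1,s-1}$ of the Leray spectral sequence for $\mathcal{T}^{\circ}\to B$, and no differential arrives there. This proves the claim.

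Now let $a,a'$ be independent generic points over $\Qb(B)$. We enlarge $B$ so that $a'$ is defined over it. The class of $Z_{a'}$ is then pulled back from $H^s(B,V)$. As $s\geq 2$, subtracting it does not change the leading term of $c$. Thus $\pi_*\delta_s(Z_a-Z_{a'})\neq 0$. There is an uncountable set of pairwise independent generic points, which gives the first assertion. The second follows from Proposition \ref{prop: obstruction}.
\end{proof}

\section{Curves of genus $3$ in products of elliptic curves}\label{sec: genus 3}

In this section we construct the cycle $W$ to be used in \S\ref{ssec: elliptic} and \S\ref{sec: K3}. Curves of this type were studied by Buhler--Schoen--Top \cite{BST}. We need a rather precise form of nontriviality, so we prove it directly.

\subsection{The family}\label{ssec: family}

Let $\lambda_2,\lambda_3\neq 0,1$, and let $\alpha$ be such that the six points $0,\infty,1,\lambda_3,\alpha,\lambda_2\alpha$ are distinct. We put
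\[
\kappa=\frac{\alpha-1}{\alpha-\lambda_3},\qquad \mu(x)=\kappa\,\frac{x-\lambda_3}{x-1},\qquad \lambda_1=\mu(\lambda_2\alpha).
\]
Let $E_i$ be the elliptic curve $y_i^2=P_i(x_i)$, where $P_i(x)=x(x-1)(x-\lambda_i)$. From the identity
\[
\mu(x)-\mu(x')=\frac{\kappa(\lambda_3-1)(x-x')}{(x-1)(x'-1)}
\]
we obtain $P_1(\mu(x))\,P_2(x/\alpha)\,P_3(x)=c\,G(x)^2$, where
\[
c=\frac{\kappa^3(\lambda_3-1)^2}{\alpha^3(\alpha-1)(\lambda_2\alpha-1)},\qquad
G(x)=\frac{x(x-\lambda_3)(x-\alpha)(x-\lambda_2\alpha)}{x-1}.
\]
Let $\mathcal{P}$ be the variety of quadruples $(\lambda_2,\lambda_3,\alpha,r)$ with $r^2=c$. It is smooth and connected, and it is generically finite and dominant over the space of $(\lambda_1,\lambda_2,\lambda_3)$. For a point of $\mathcal{P}$, let $C\to E_1\times E_2\times E_3$ be the normalization of the curve
\[
x_1=\mu(x_3),\qquad x_2=x_3/\alpha,\qquad y_1y_2y_3=r\,G(x_3).
\]
It is a $(\Z/2)^2$-cover of the $x_3$-line branched at the six points above, so it has genus $3$. The covering group changes the signs of an even number of the $y_i$.

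For an elliptic curve $E$, let $\pi_1=\Delta-E\times 0-0\times E$ be the projector onto $H^1(E)$. We define
\begin{equation}\label{eqn: W}
W=(\pi_1\times\pi_1\times\pi_1)_*[C]\in\CH^2(E_1\times E_2\times E_3).
\end{equation}
This cycle is homologically trivial. Writing $M_i=H^1(E_i)$, its class over $\mathcal{P}$ is an element
\[
w\in H^1(\mathcal{P}(\C),M_1\otimes M_2\otimes M_3).
\]

\subsection{A loop near the boundary}\label{ssec: loop}

For small $\varepsilon>0$ we consider the loop
\[
\lambda_2=1/2,\qquad \lambda_3=\varepsilon,\qquad \alpha=\sqrt{\varepsilon}\,e^{i\vartheta}\quad(0\leq\vartheta\leq 2\pi).
\]
The function $c$ has winding number $-6$ along it, so it lifts to a closed loop $\gamma_{\varepsilon}$ in $\mathcal{P}(\C)$. The curves $E_2$ and $E_3$ are constant along $\gamma_{\varepsilon}$, and $\lambda_1$ tends uniformly to $1/2$ as $\varepsilon\to 0$. We trivialize the Legendre family near $1/2$ as a family of real Lie groups, and thereby identify $E_1$ with $E:=E_2$. The monodromy along $\gamma_{\varepsilon}$ is trivial, so $w$ has a value $w(\gamma_{\varepsilon})\in M_1\otimes M_2\otimes M_3$.

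The next computation is in the spirit of Johnson's for bounding pair maps \cite{Jo}.

\begin{lemma}\label{lem: tube}
For small $\varepsilon$, there is a linear form on $M_3$ which contracts $w(\gamma_{\varepsilon})$ to a tensor of rank $2$ in $M_1\otimes M_2$.
\end{lemma}

\begin{proof}
The curves $C$ over $\gamma_{\varepsilon}$ form a closed oriented $3$-manifold $N$, with maps $p_i\colon N\to E_i$. Up to sign, $w(\gamma_{\varepsilon})$ is the K\"unneth component of type $(1,1,1)$ of the class of $N$ in $E\times E\times E_3$.

Let $b\subset E_3$ be the circle lying over the interval $[-\infty,0]$ of the $x_3$-line, and let $\Sigma=p_3^{-1}(b)$. The map $N\to S^1\times E_3$ is a double cover branched along the curves $x_3=\alpha$ and $x_3=\alpha/2$, and these cross $S^1\times b$ transversally. Hence $\Sigma$ is a closed oriented surface. Intersecting with $b$ defines a linear form on $M_3$, and it suffices to prove that
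\begin{equation}\label{eqn: Sigma}
(p_1,p_2)_*[\Sigma]=\pm([\Delta]-[\Delta^-])\quad\text{in }H_2(E\times E),
\end{equation}
where $\Delta^-$ is the antidiagonal. Indeed, the right side is twice the $(1,1)$-component of the diagonal, up to sign.

The circle $b$ consists of two arcs over $[-\infty,0]$. Let $\Sigma_+$ and $\Sigma_-$ be their inverse images. They are exchanged by the covering involution $\iota=(-1,1,-1)$. This involution preserves the orientation of $N$ and reverses the coorientation of $b$, so it reverses the orientation of $\Sigma$.

The map $(\vartheta,x_3)\mapsto x_2=x_3/\alpha$ is a bijection from $S^1\times(-\infty,0)$ to $\C^{\times}$. It follows that $p_2$ maps the interior of $\Sigma_+$ homeomorphically onto the complement in $E$ of the two points $x_2=0,\infty$, and contracts the boundary to these points. On $\Sigma$ we have $x_3=-\sqrt{\varepsilon}\,|x_2|$, and therefore
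\[
x_1=\frac{1-\alpha}{1-\varepsilon/\alpha}\cdot\frac{x_2-\varepsilon/\alpha}{1+\sqrt{\varepsilon}\,|x_2|}.
\]
As $\varepsilon\to 0$, the spherical distance between $x_1$ and $x_2$ tends to zero uniformly on $\Sigma$.

Fix a flat metric on $E$ and a small $\eta>0$. For small $\varepsilon$, at every point of $\Sigma$ the value of $p_1$ is within $\eta$ of $p_2$ or of $-p_2$. On the part of $\Sigma_+$ where $p_2$ has distance $>\eta$ from $E[2]$, the sign is unique. It is a constant $e$ there, since this part is connected. On the rest of $\Sigma_+$, the value of $p_1$ is within $3\eta$ of both $p_2$ and $-p_2$.

Thus $(p_1,p_2)$ is uniformly close, and hence homotopic, to the map which equals $(ep_2,p_2)$ on $\Sigma_+$ and $(-ep_2,p_2)$ on $\Sigma_-=\iota(\Sigma_+)$. This map is continuous because $p_2$ is $2$-torsion on $\Sigma_+\cap\Sigma_-$. The degrees of $p_2$ on $\Sigma_+$ and $\Sigma_-$ are $\pm 1$ and are opposite to each other. This proves \eqref{eqn: Sigma}.
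\end{proof}

In particular $w\neq 0$. We also need to restrict $w$ to loci where $E_3$ is isogenous to $E_2$.

\begin{lemma}\label{lem: Hecke}
Let $\lambda_1,\lambda_2\in\C$ be algebraically independent. There are points of $\mathcal{P}(\C)$ over $(\lambda_1,\lambda_2)$, realizing infinitely many isomorphism classes of $E_3$, such that $E_3$ is isogenous to $E_2$ and $\delta_1(W)$ has nonzero image in $\HH^1(M_1\otimes\Sym^2M_2)$.
\end{lemma}

Here an isogeny identifies $M_3$ with $M_2$, uniquely up to a rational scalar.

\begin{proof}
Let $\lambda(\tau)$ be the modular lambda function. For $m\geq 1$, the pairs $(\lambda_2,\lambda_3)=(\lambda(\tau),\lambda(m\tau))$ are parametrized by a connected modular curve over $\Qb$. After passing to a finite \'etale cover, it carries a cyclic isogeny of degree $m$ between $E_2$ and $E_3$. Let $\mathcal{P}_m$ be the pullback of $\mathcal{P}$ to this curve. It is connected and dominates the $(\lambda_1,\lambda_2)$-plane, so any of its points over the given pair is generic.

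At $\tau=i$ we have $\lambda_2=1/2$, and $\lambda_3=\varepsilon$ is positive and tends to $0$ as $m\to\infty$. So for large $m$ the loop $\gamma_{\varepsilon}$ lifts to $\mathcal{P}_m$. If $w(\gamma_{\varepsilon})$ belonged to $M_1\otimes\wedge^2M_2$, all its contractions in the third factor would have rank $\leq 1$. By Lemma \ref{lem: tube}, the component of $w$ in $H^1(\mathcal{P}_m(\C),M_1\otimes\Sym^2M_2)$ is therefore nonzero. Different $m$ give nonisomorphic $E_3$, because $E_2$ has no complex multiplication.
\end{proof}

\section{Abelian varieties}\label{sec: abelian}

In this section we deduce Theorem \ref{thm: abelian} from Proposition \ref{prop: product}.

\subsection{Proof of Theorem \ref{thm: abelian} (1)}\label{ssec: elliptic}

We write the $E_i$ in Legendre form and choose a point of $\mathcal{P}(\C)$ over $(\lambda_1,\lambda_2,\lambda_3)$. It is generic, so the cycle \eqref{eqn: W} satisfies $\delta_1(W)\neq 0$ by Lemma \ref{lem: tube}.

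Put $k=p-s-1$, so that $0\leq k\leq d-s-2$. We take $T=E_4\times\cdots\times E_{s+2}$, and let $\Theta$ be the exterior product with a linear subspace of codimension $k$ in $\proj^{d-s-2}$. We set
\[
V=M_1\otimes\cdots\otimes M_{s+2}\otimes H^{2k}(\proj^{d-s-2}),\qquad Q=M_4\otimes\cdots\otimes M_{s+2}.
\]
The monodromy group of any model is Zariski dense in $\mathrm{SL}_2^{s+2}$, so $V$ and $Q$ are strongly irreducible. The variation $V$ has level $s+2$ and is cut out by a product of K\"unneth projectors. Thus ($\ast$) holds.

On $M_1\otimes M_2\otimes M_3$, the map $\theta^{\sharp}$ is the tensor product with the identity of $Q$. It is injective, hence split by semisimplicity. Therefore $\theta^{\sharp}\delta_1(W)\neq 0$, and Proposition \ref{prop: product} applies. \qed

\subsection{Proof of Theorem \ref{thm: abelian} (2)}\label{ssec: Jacobian}

Let $C$ be a pointed curve of genus $g$ whose moduli point is generic over $\Qb$. Let $X$ be its Jacobian and $H=H_1(X)$. We denote by $\wedge_0^kH$ the primitive part of $\wedge^kH$. For $k\leq g$ it is strongly irreducible of level $k$, since the monodromy is Zariski dense in $\mathrm{Sp}(H)$. We take
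\[
V=\wedge_0^{s+2}H\subset H_{s+2}(X)=H^{2g-2-s}(X).
\]
The Lefschetz projectors of an abelian variety are algebraic \cite{Ku}, so ($\ast$) holds.

Let $W=[C]-(-1)_*[C]$ be the Ceresa cycle. The component of $\delta_1(W)$ in $\HH^1(\wedge_0^3H)$ is nonzero, because on the Torelli group its class is a nonzero multiple of the Johnson homomorphism \cite{Ha}.

We take $T=X^{s-1}$, let $\Theta$ be the addition map, and let $Q=\wedge_0^{s-1}H^1(X)$. Then $\theta$ is the wedge product followed by the projection to $V$. Evaluating it on $s+2$ independent vectors of a Lagrangian subspace of $H$, we see that $\theta^{\sharp}$ is nonzero on $\wedge_0^3H$. It is therefore split injective on this summand. The other summand of $\wedge^3H$ is not isomorphic to it, so no cancellation occurs and $\theta^{\sharp}\delta_1(W)\neq 0$. We conclude by Proposition \ref{prop: product}. \qed

\section{$K3$ surfaces and Hilbert schemes}\label{sec: K3}

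In this section we prove Theorem \ref{thm: K3}. We construct cycles on the square of a Kummer surface in \S\ref{ssec: Kummer}, deform them in \S\ref{ssec: deformation}, and conclude in \S\ref{ssec: proof K3}.

\subsection{Two elliptic pencils}\label{ssec: Kummer}

We fix algebraically independent $\lambda_1,\lambda_2$, and let $S_0$ be the Kummer surface of $E_1\times E_2$. Let $\rho$ be the correspondence from $S_0$ to $E_1\times E_2$ given by pullback followed by $\pi_1\times\pi_1$. It annihilates divisors, since $E_1$ and $E_2$ are not isogenous. On cohomology it is the projection to the transcendental part $T(S_0)\simeq M_1\otimes M_2$.

The first pencil is the projection $S_0\to E_1/\pm 1$. Its smooth fibers are the curves
\[
f_a\colon E_2\to S_0,\quad y\mapsto(a,y),\qquad a\in E_1-E_1[2].
\]
For the second, we view $S_0$ as the double cover of $\proj^1\times\proj^1$, blown up at $16$ points, with coordinates $(x_1,x_2)$. The curves of bidegree $(1,1)$ through $(1,1)$ and $(\lambda_1,\lambda_2)$ define an elliptic pencil on $S_0$. A point of $\mathcal{P}$ over $(\lambda_1,\lambda_2)$ gives the smooth fiber over the curve $x_1=\mu(\alpha x_2)$. This fiber is the image of
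\[
f'\colon E_3=C/(-1,-1,1)\to S_0.
\]
The second pencil is not isotrivial, for instance by Lemma \ref{lem: Hecke}.

\begin{lemma}\label{lem: Kummer}
The correspondence $\rho\times\rho$ annihilates every rational curve on $S_0\times S_0$. If $D$ is a smooth curve of genus one with nonconstant maps $\varphi\colon D\to E_2$ and $\varphi'\colon D\to E_3$, then, up to sign and the order of the factors,
\[
(\rho\times\rho)_*(f_a\varphi,f'\varphi')_*[D]=2\,(a)\times\psi_*W,
\]
where $\psi=\varphi_*\varphi'^*\colon E_3\to E_2$ is the induced isogeny, acting on the third factor.
\end{lemma}

\begin{proof}
The diagonal of $\proj^1$ is equivalent to $\mathrm{pt}\times\proj^1+\proj^1\times\mathrm{pt}$. Since $\rho$ annihilates divisors, this gives the first assertion.

The cycle in the second assertion is the image of the divisor $\Gamma=(\varphi,\varphi')_*[D]$ of $E_2\times E_3$ under $(\rho\circ f_a)\times(\rho\circ f')$. The graph of $f_a$ pulls back to $\{a\}\times\Delta+\{-a\}\times\Delta^-$, so $\rho\circ f_a=2\,(a)\times\pi_1$. The graph of $f'$ pulls back to $[C]$. Finally, $(\pi_1\times 1)_*\Gamma$ differs from $(\pi_1\times\pi_1)_*\Gamma$ by a cycle of the form $z\times E_3$, which contributes zero because $\rho$ annihilates the divisor $f'(E_3)$. The formula follows.
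\end{proof}

\subsection{Deformation}\label{ssec: deformation}

Let $R=\C[[q]]$, with fraction field $K$. Let $\mathcal{S}\to\operatorname{Spec}R$ be a smooth projective family with special fiber $S_0$, and put $S=\mathcal{S}_{\overline{K}}$. We use the following case of the regeneration theorem of Chen--Gounelas--Liedtke.

\begin{theorem}[\cite{CGL}]\label{thm: CGL}
For every smooth curve $E\subset S_0$ of genus one, there is an integral curve of geometric genus one on $S$ whose specialization contains $E$.
\end{theorem}

We need a version for pairs of isogenous curves, in families.

\begin{proposition}\label{prop: deformation}
There exist a point of $\mathcal{P}$ as in Lemma \ref{lem: Hecke}, an isogeny $\psi\colon E_3\to E_2$, and mutually algebraically equivalent $1$-cycles $Y_a$ on $S\times S$, indexed by all but finitely many $a\in E_1$, such that
\[
(\rho\times\rho)_*\spe(Y_a)=2\,(a)\times\psi_*W.
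\]
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm: CGL} to a smooth fiber $E$ of one of the pencils. The normalization of the resulting curve is a stable map of genus one to $S$. Its stable limit consists of a smooth component of genus one covering $E$, with trees of rational curves attached.

The stack of stable maps of genus one to $\mathcal{S}/R$ has countably many components, while each pencil has uncountably many fibers. Hence, for the first pencil, there is an integral flat $R$-scheme $\mathcal{D}$ of finite type, quasi-finite over this stack, with the following properties.
\begin{itemize}
\item It parametrizes stable maps whose domain has a smooth component of genus one, and the generic member is birational onto its image.
\item Its special fiber contains an irreducible curve $D_0$ along which that component covers a varying fiber of the pencil.
\end{itemize}
The relative dimension of $\mathcal{D}$ is one, since curves of geometric genus one on a $K3$ surface in characteristic zero move in families of dimension at most one. In the same way we obtain $\mathcal{D}'\supset D_0'$ for the second pencil.

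The $j$-invariants of the genus one components are regular functions $j$ on $\mathcal{D}$ and $j'$ on $\mathcal{D}'$. The function $j$ is constant on $D_0$, while $j'$ is not constant on $D_0'$. All but finitely many fibers of the second pencil occur along $D_0'$. By Lemma \ref{lem: Hecke} we can choose $t'\in D_0'$, lying on no other component of the special fiber, whose fiber $E_3$ has the properties stated in that lemma.

The genus one components along $D_0$ and at $t'$ are all isogenous to $E_2$. So for a suitable modular polynomial $\Phi_n$, the hypersurface
\[
\{\Phi_n(j,j')=0\}\subset\mathcal{D}\times_R\mathcal{D}'
\]
contains $D_0\times\{t'\}$. At a general point of this curve the hypersurface has dimension $\geq 2$, but its special fiber has dimension $1$. Hence $D_0\times\{t'\}$ lies in a component which is flat over $R$.

We pass to a finite cover of this component over which there is an isogeny of degree $n$ between the two relative Jacobians. After extending $R$ and choosing a component again, we obtain an integral flat $R$-scheme $\mathcal{D}''$ with geometrically irreducible generic fiber, whose special fiber contains an irreducible curve $D_0''$ dominating $D_0\times\{t'\}$.

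A $\overline{K}$-point $t$ of $\mathcal{D}''$ gives smooth curves $D,D'$ of genus one, maps $g\colon D\to S$ and $g'\colon D'\to S$, and a map $\chi\colon D\to D'$ of degree $n$ which is well defined up to translation. We put
\[
Y_t=(g,g'\chi)_*[D].
\]
For $t$ in a dense open subset of the generic fiber, these cycles are algebraically equivalent to each other. Every closed point $t_0$ of $D_0''$ is the specialization of such a $t$, by flatness.

After a finite extension of $R$, the curves $D$ and $D'$ have smooth models. Their special fibers are the genus one components at $t_0$, and $\chi$ extends to these models. Resolving the rational map from the model of $D$ to $\mathcal{S}\times_R\mathcal{S}$ introduces only rational curves. Thus $\spe(Y_t)$ is the sum of rational curves and of a cycle of the form considered in Lemma \ref{lem: Kummer}.

After replacing $D_0''$ by an irreducible cover, the point $a\in E_1$ is a nonconstant function of $t_0$. The isogeny $\psi\colon E_3\to E_2$ is then constant by rigidity. The proposition follows from Lemma \ref{lem: Kummer}.
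\end{proof}

\subsection{Proof of Theorem \ref{thm: K3}}\label{ssec: proof K3}

Let $2d$ be the given degree. The quadratic space $\mathrm{NS}(S_0)_{\Q}$ is isotropic, so the rational points of the quadric $x^2=2d$ are dense in its real points. Hence $S_0$ has a primitive ample class $h$ whose degree $2d'$ differs from $2d$ by a rational square factor.

We choose $\mathcal{S}$ to be a deformation of $(S_0,h)$ whose generic fiber has moduli point generic over $\Qb$. By means of an isomorphism $\overline{K}\simeq\C$ over $\Qb$, we regard $S$ as a complex surface. Every polarized $K3$ surface of degree $2d'$ which is generic over $\Qb$ arises in this way.

Let $\mathfrak{t}(S)$ be the transcendental motive of $S$, with realization $T(S)=h^{\perp}$. Let $\sigma$ be the projector of $S\times S$ onto $\Sym^2\mathfrak{t}(S)$. We have
\[
\Sym^2T(S)=V\oplus\Q(-2),
\]
where $\Q(-2)$ is spanned by the transcendental part $\Delta_{\mathrm{tr}}$ of the diagonal. The monodromy group of any model has finite index in the orthogonal group of the transcendental lattice. So $V$ is strongly irreducible of level $4$. Its projector $\pi$ is algebraic, and ($\ast$) holds for $X=S\times S$, $p=3$, $s=2$.

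With the notation of Proposition \ref{prop: deformation}, we put
\[
Z_{a,a'}=\sigma_*(Y_a-Y_{a'})\in\CH^3(S\times S).
\]
This cycle is algebraically trivial. Since $H^5(S\times S)=0$, it lies in $F^2$ for every admissible $F$, by (F3) applied to the identity. In particular it lies in $L^2$.

\begin{lemma}\label{lem: nonzero}
There is an uncountable subset of $E_1$ such that $\pi_*\delta_2(Z_{a,a'})\neq 0$ for any two distinct points $a,a'$ in it.
\end{lemma}

\begin{proof}
We first apply Proposition \ref{prop: product} on $(E_1\times E_2)^2$ to the cycles $(a)\times\psi_*W$, with
\[
T=E_1,\qquad Q=M_1,\qquad V_0=\Sym^2M_1\otimes\Sym^2M_2.
\]
The variation $V_0$ is strongly irreducible of level $4$ and has an algebraic projector. The map $\theta^{\sharp}$ is the projection to $M_1\otimes\Sym^2M_2$, followed by the split injection induced by $M_1\hookrightarrow M_1\otimes\Sym^2M_1$. So $\theta^{\sharp}\delta_1(W)\neq 0$ by Lemma \ref{lem: Hecke}. We obtain an uncountable set of points $a$ for which the $V_0$-components of $\delta_2((a)\times\psi_*W)$ are pairwise distinct.

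Let $a\neq a'$ be in this set, and suppose that $\pi_*\delta_2(Z_{a,a'})=0$. The component of $\delta_2(Z_{a,a'})$ in $\Q(-2)$ also vanishes, because it is computed by the correspondence $\Delta_{\mathrm{tr}}$ from $S\times S$ to a point, which sends $Z_{a,a'}$ to $\CH^1(\operatorname{Spec}\C)=0$. Hence $Z_{a,a'}\in L^3$. By Lemma \ref{lem: specialization}, we have $\spe(Z_{a,a'})\in L^3$.

This means that $\delta_2(\spe(Y_a-Y_{a'}))$ has zero component in $\Sym^2(h^{\perp})\subset H^4(S_0\times S_0)$. In particular, it has zero component in $V_0\subset\Sym^2T(S_0)$. In view of Proposition \ref{prop: deformation}, this contradicts the choice of $a$ and $a'$.
\end{proof}

By Lemma \ref{lem: nonzero} and Proposition \ref{prop: obstruction}, Conjecture \ref{conj} fails strongly for $(S\times S,3,2)$, and the cycles responsible lie in $\CH_1(\Sym^2\mathfrak{t}(S))$. Algebraic triviality and the subgroups $F^s$ and $Z_0F^s$ are preserved by correspondences. So the failure passes to every variety whose motive contains a Tate twist of $\Sym^2\mathfrak{t}(S)$ as a direct summand.

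By \cite{dCM}, the $n$-th symmetric power of the motive of $S$ is a direct summand of the motive of $S^{[n]}$. It contains the tensor product of $\Sym^2\mathfrak{t}(S)$ with $n-2$ copies of the summand spanned by the class of a point. This embeds $\CH_1(\Sym^2\mathfrak{t}(S))$ in $\CH_1(S^{[n]})$, and proves the theorem in degree $2d'$.

Finally, the primitive lattices of degrees $2d$ and $2d'$ are isometric over $\Q$. By the surjectivity of the period map, for a very general $S_1$ of degree $2d$ there is a very general $S$ of degree $2d'$ with a Hodge isometry $H^2(S_1,\Q)\simeq H^2(S,\Q)$. By Huybrechts \cite{Hu}, projective $K3$ surfaces related in this way have isomorphic transcendental Chow motives. This gives the theorem in degree $2d$. \qed

\begin{proof}[Proof of Corollary \ref{cor: Albanese}]
Let $z$ be in the Albanese kernel of a variety $Y$ of dimension $e$. Murre's Albanese projector \cite{Mu} annihilates $z$ and acts as the identity on $H^{2e-1}(Y)$. Hence $\delta_1(z)=0$, that is, $z\in L^2\CH_0(Y)$. We now apply Theorem \ref{thm: K3} with $F=L$. The Abel--Jacobi invariant vanishes because $H^5(S^{[2]})=0$.
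\end{proof}

\end{document}
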